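\documentclass[11pt,oneside,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}

\title{Informational Braess' Paradox:\\ A Short Proof of the Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acemoglu, Makhdoumi, Malekian, and Ozdaglar proved that users of a congested network can be harmed by learning about additional edges exactly when the network is not a series of linearly independent networks. We give a short, self-contained proof of their theorem in full generality. One direction follows from a telescoping sum, which shows that in a linearly independent network the routes whose costs rise must together gain flow. The other is a direct induction on the number of edges and needs no classification of forbidden embeddings. The only outside result used is Menger's theorem for two paths.
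\end{abstract}

\section{Introduction}

A navigation app that shows a group of drivers a new road also changes the congestion faced by everyone else. Once the other drivers have responded, the group that received the advice may have a longer trip than before. \citet{AMMO} named this effect the \emph{Informational Braess' Paradox (IBP)} and studied it in a congestion game where each type of user travels only on the edges it knows. Their main result (Theorem 3 of their paper) says that a network with one origin and one destination is immune to IBP if and only if it is a series connection of \emph{linearly independent (LI)} networks. Such networks are called \emph{SLI}.

Each direction of their proof rests on a substantial intermediate result. For the ``if'' part, this is an inequality between the cost changes on the two sides of an arbitrary partition of the routes (their Lemma 3). It is proved by a three-case induction over subnetworks, using a flow comparison lemma and a structure theorem of \citet{Mil}. For the ``only if'' part, it is a description of SLI networks by nine forbidden embedded networks (their Theorem 2). This is derived from the embedding theorems of \citet{Duf} and \citet{Mil} through an analysis of eight cases.

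In this paper we prove the same theorem without any of these results. The idea of the ``if'' part is as follows. The routes of an LI network are the root-to-leaf paths of a tree. Given two flows, mark the nodes of the tree that are more expensive to reach under the second flow. An edge entering the marked set has become more expensive, so it has gained flow. An edge leaving the marked set has become cheaper, so it has lost flow. Hence more flow ends at marked leaves, that is, traffic has shifted toward the routes whose costs rose. If the newly informed type were worse off, however, no type would shift in that direction.

For the ``only if'' part, we decompose the network for as long as it is a series or parallel connection. If we reach a piece, other than a single edge, that is neither, Menger's theorem supplies the three routes of the classical Braess example. The only other obstacle to being SLI is a route that bypasses two consecutive choices. One assignment of costs handles both situations, directly in the given network, and raises the equilibrium cost from $5$ to $6$.

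Several ingredients come from earlier work. From \citet{AMMO} we keep the reduction to a single LI network (their Lemma 2) and the type-by-type count of flow on the routes whose costs rose (Claims 1--3 in the proof of their Theorem 3). Our first example is that of \citet{Bra}. Our second uses the information structure of Example 2(b) of \citet{AMMO}, with a limiting member of their family of affine costs. The tree representation goes back to \citet{HL97,HL03}; see also \citet{FGHPZ}. Lemma \ref{lem:three} is a weak form of Duffin's theorem. Applying flow conservation to the set of nodes whose potential has risen is a familiar device for electrical and other physical networks (see \citealp{MVZ}, for related monotonicity results). All of these ingredients are proved below. Our contribution is the cut proof of Lemma \ref{lem:cut}, which replaces Lemmas 1 and 3 of \citet{AMMO}, and the direct induction that replaces their Theorem 2.

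Later work on IBP by \citet{RT} and \citet{CHJT} concerns several origin-destination pairs and takes the single-pair theorem as given. \citet{CWY} characterize immunity to a different paradox, in which strategy sets stay fixed while costs or demands fall. We know of no earlier proof of the single-pair theorem other than the original one.

Section \ref{sec:model} sets up the model, and Section \ref{sec:graph} proves two facts about graphs. Section \ref{sec:ibp} defines IBP and gives the two examples. Section \ref{sec:main} proves the theorem, and Section \ref{sec:end} concludes. The Appendix checks that our definitions agree with the usual ones.

\section{Model}\label{sec:model}

\subsection{Environment}

A \emph{network} is a finite undirected multigraph $G=(V,\E)$ without loops, with an origin $O$ and a destination $D\neq O$. A \emph{route} is a simple path from $O$ to $D$, which we identify with its set of edges. Every vertex and edge is assumed to lie on a route. Vertices other than $O$ and $D$ are called \emph{inner}, and $p+q$ denotes the concatenation of paths $p$ and $q$.

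Each edge $e$ has a continuous nondecreasing cost function $c_e:[0,\infty)\to[0,\infty)$. There are $K\ge1$ types of users. Type $i$ has a demand $s_i\ge0$ and an \emph{information set} $\E_i\subseteq\E$. The set $\R_i$ of routes contained in $\E_i$ is assumed to be nonempty.

A \emph{feasible flow} $f$ consists of numbers $f^{(i)}_r\ge0$, equal to zero for $r\notin\R_i$, with $\sum_r f^{(i)}_r=s_i$ for each $i$. We write
\[
f_r=\sum_i f^{(i)}_r,\qquad f_e=\sum_{r\ni e}f_r,\qquad c_r=\sum_{e\in r}c_e(f_e),\qquad c^{(i)}=\min_{r\in\R_i}c_r .
\]
For a set $U$ of routes, let $f^{(i)}(U)=\sum_{r\in U}f^{(i)}_r$ and $f(U)=\sum_{r\in U}f_r$. Quantities belonging to a second flow $\tilde f$ carry a tilde.

\subsection{Information Constrained Wardrop Equilibrium}

\begin{definition}[\textbf{ICWE}]
A feasible flow is an \emph{Information Constrained Wardrop Equilibrium} if $c_r=c^{(i)}$ whenever $f^{(i)}_r>0$. In that case $c^{(i)}$ is the \emph{equilibrium cost} of type $i$.
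\end{definition}

Equilibrium costs do not depend on which ICWE is chosen. Appendix \ref{app:unique} recalls the standard argument.

\section{Some Graph-Theoretic Notions}\label{sec:graph}

Two disjoint networks are connected \emph{in series} by identifying the destination of the first with the origin of the second. A route of the result is a route of the first followed by a route of the second. They are connected \emph{in parallel} by identifying the two origins and the two destinations. A route of the result is then a route of one of the two parts.

\begin{definition}[\textbf{LI and SLI Networks}]\label{def:li}
The \emph{LI networks} are those built from single edges by two operations: connecting two LI networks in parallel, and connecting an LI network and a single edge in series, in either order. An \emph{SLI network} is a series connection of one or more LI networks.
\end{definition}

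\citet{AMMO} define LI networks both by this recursion and by the equivalent condition that every route has an edge lying on no other route. Appendix \ref{app:li} proves the equivalence.

\begin{lemma}\label{lem:tree}
The edges of an LI network can be arranged as the edges of a rooted tree whose root-to-leaf paths, viewed as sets of edges, are exactly the routes.
\end{lemma}

\begin{proof}
A single edge is its own tree. For a parallel connection, identify the roots of the two trees. For a series connection with an edge $e$, in either order, join a new root to the old root by $e$.
\end{proof}

The next lemma is all we need to know about networks that do not decompose.

\begin{lemma}\label{lem:three}
Suppose that $G$ has more than one edge and is neither a series nor a parallel connection of two networks. Then $G$ has two routes $P$ and $Q$, each with at least two edges and with no common inner vertex, and a route $Z$ that begins with the first edge of $P$ and ends with the last edge of $Q$.
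\end{lemma}

\begin{proof}
No edge joins $O$ to $D$, since it would be in parallel with the rest of $G$. The graph $G-\{O,D\}$ is connected, since otherwise the routes through one of its components would form a network in parallel with the remaining routes. No inner vertex $v$ separates $O$ from $D$, since otherwise the sections of the routes before $v$ and after $v$ would form two networks in series.

By the theorem of \citet{Men}, two nonadjacent vertices of a connected graph that are not separated by any single vertex are joined by two paths that share only their ends. This gives $P$ and $Q$. To obtain $Z$, join the inner end of the first edge of $P$ to the inner end of the last edge of $Q$ by a simple path in $G-\{O,D\}$.
\end{proof}

\section{Informational Braess' Paradox}\label{sec:ibp}

\begin{definition}[\textbf{IBP}]
Fix cost functions, demands, and information sets on $G$. Enlarge $\E_1$ to $\tilde\E_1\supseteq\E_1$, leaving everything else unchanged, and let $f$ and $\tilde f$ be ICWE flows before and after the change. \emph{IBP occurs} if $\tilde c^{(1)}>c^{(1)}$. The network $G$ is \emph{immune} if IBP does not occur for any $K$ and any choice of these data.
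\end{definition}

We need two examples of IBP. Figure \ref{fig:ex} shows their smallest instances.

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,v/.style={circle,draw,minimum size=6mm,inner sep=0pt}]
\node[v] (O) at (0,0) {$O$};
\node[v] (u) at (2.2,1.1) {};
\node[v] (w) at (2.2,-1.1) {};
\node[v] (D) at (4.4,0) {$D$};
\draw (O) -- node[above] {$a$} (u);
\draw (u) -- node[above] {$b'$} (D);
\draw (O) -- node[below] {$a'$} (w);
\draw (w) -- node[below] {$b$} (D);
\draw (u) -- (w);
\node at (2.2,-2.3) {(a)};
\begin{scope}[xshift=7cm]
\node[v] (O2) at (0,0) {$O$};
\node[v] (m) at (2.2,0) {};
\node[v] (D2) at (4.4,0) {$D$};
\draw (O2) to[bend left=30] node[above] {$a$} (m);
\draw (O2) to[bend right=30] node[below] {$a'$} (m);
\draw (m) to[bend left=30] node[above] {$b$} (D2);
\draw (m) to[bend right=30] node[below] {$b'$} (D2);
\draw (O2) to[bend right=75] node[below] {$y$} (D2);
\node at (2.2,-2.3) {(b)};
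\end{scope}
\end{tikzpicture}
\caption{The two cases of Proposition \ref{pro:ex}. Edges $a$, $b$, and $y$ cost $x$ at flow $x$, edges $a'$ and $b'$ cost $3$, and all other edges cost $0$.}
\label{fig:ex}
\end{figure}

\begin{proposition}\label{pro:ex}
A network $G$ is not immune if either of the following holds.
\begin{itemize}
\item[(a)] $G$ has routes $P$, $Q$, and $Z$ as in Lemma \ref{lem:three}.
\item[(b)] $G$ is a parallel connection of $G_1$ and $G_2$, where $G_1$ is a series connection of two networks $H_1$ and $H_2$ that each have at least two routes.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a), let $a$ and $b'$ be the first and last edges of $P$, and let $a'$ and $b$ be the first and last edges of $Q$. These are the only edges of $P\cup Q\cup Z$ incident to $O$ or $D$.

In case (b), take distinct routes $A$ and $A'$ of $H_1$, and let $a\in A$ and $a'\in A'$ be the edges by which they first diverge. A route of $H_1$ inside $A\cup A'$ must follow their common initial section, and then uses exactly one of $a$ and $a'$. Choose $B$, $B'$, $b$, and $b'$ in $H_2$ in the same way. Put $P=A+B'$, $Q=A'+B$, and $Z=A+B$. Let $Y$ be a route of $G_2$ and let $y$ be an edge of $Y$.

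In both cases $a,a',b,b'$ are distinct, $a,b'\in P$, $a',b\in Q$, and $a,b\in Z$. Moreover,
\begin{equation}\label{eq:one}
\text{every route inside $P\cup Q\cup Z$ contains exactly one of $a,a'$ and exactly one of $b,b'$.}
\end{equation}
Give $a$, $b$, and (in case (b)) $y$ the cost function $c(x)=x$. Give $a'$ and $b'$ the constant cost $3$, and all other edges cost $0$. Let $\tilde\E_1=\E_1\cup Z$, and take the remaining data and the two flows from the following table.
\begin{center}
\begin{tabular}{ccccll}
\toprule
Case & Type $i$ & $s_i$ & $\E_i$ & Flow $f^{(i)}$ before & Flow $\tilde f^{(i)}$ after\\
\midrule
(a) & 1 & 4 & $P\cup Q$ & 2 on $P$, 2 on $Q$ & 1 on $P$, 1 on $Q$, 2 on $Z$\\
\midrule
(b) & 1 & 3 & $Q\cup Y$ & 2 on $Q$, 1 on $Y$ & 3 on $Z$\\
    & 2 & 6 & $P\cup Y$ & 2 on $P$, 4 on $Y$ & 6 on $Y$\\
\bottomrule
\end{tabular}
\end{center}
Each $\E_i$ is a cycle, so it contains only the two routes named. Before the change, $a$ and $b$ each carry $2$ units and $y$ carries $5$, so every known route costs $5$. After the change, $a$ and $b$ each carry $3$ units and $y$ carries $6$, so by \eqref{eq:one} every known route costs $6$. Thus both flows are ICWE flows, and $\tilde c^{(1)}=6>5=c^{(1)}$.
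\end{proof}

\section{Characterization of Informational Braess' Paradox}\label{sec:main}

\subsection{Two Key Lemmas}

The first lemma records how immunity behaves under the two connections.

\begin{lemma}\label{lem:parts}
\begin{itemize}
\item[(a)] A series connection of two immune networks is immune.
\item[(b)] If a series or parallel connection is immune, then so are both of its parts.
\end{itemize}
\end{lemma}

\begin{proof}
In a series connection, a user chooses a known route in each part independently and pays the sum of their costs. The pair is cheapest exactly when each of its members is cheapest. Hence a feasible flow is an ICWE exactly when it induces an ICWE in both parts, and each type's equilibrium cost is the sum of its equilibrium costs in the parts. This proves (a).

For (b), take an instance of IBP in one part and give all edges of the other part cost $0$. In the series case, add these edges to every information set and send all flow through them along one fixed route. In the parallel case, add them to no information set. Either way the equilibrium costs are unchanged, so IBP occurs in the whole network.
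\end{proof}

The second lemma is the heart of the proof. It is evident for a network of parallel edges, because an edge whose cost rises must have gained flow. In a general LI network a single route can lose flow and still become more expensive, but the conclusion remains true in the aggregate.

\begin{lemma}\label{lem:cut}
Let $f$ and $\tilde f$ be any two flows on an LI network with fixed cost functions, and let $U=\{r:\tilde c_r>c_r\}$. If $U\neq\emptyset$, then $\tilde f(U)>f(U)$.
\end{lemma}

\begin{proof}
Consider the tree of Lemma \ref{lem:tree}. For a node $v$, let $\chi(v)=1$ if the edges from the root to $v$ have a strictly larger total cost under $\tilde f$ than under $f$, and let $\chi(v)=0$ otherwise. For an edge $e$ from a node $u$ to its child $v$, let $\sigma_e=\chi(v)-\chi(u)$.

If $\sigma_e=1$, the cost of $e$ has strictly risen, so $\tilde f_e>f_e$. If $\sigma_e=-1$, the cost of $e$ has strictly fallen, so $\tilde f_e<f_e$. Thus $\sigma_e(\tilde f_e-f_e)>0$ whenever $\sigma_e\neq0$.

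Since $\chi$ vanishes at the root, the sum $\sum_{e\in r}\sigma_e$ telescopes to $1$ for $r\in U$ and to $0$ for every other route. As $U\ne\emptyset$, some $\sigma_e$ is nonzero, and
\[
\tilde f(U)-f(U)=\sum_r(\tilde f_r-f_r)\sum_{e\in r}\sigma_e=\sum_e\sigma_e(\tilde f_e-f_e)>0.\qedhere
\]
\end{proof}

\subsection{Proof of the Characterization}

\begin{theorem}[\textbf{Characterization of IBP}; \citealp{AMMO}]\label{thm:main}
A network $G$ is immune if and only if it is SLI. That is:
\begin{itemize}
\item[(a)] If $G$ is SLI, then IBP does not occur, whatever the number of types, the demands, the information sets, and the cost functions.
\item[(b)] If $G$ is not SLI, then IBP occurs for some choice of these data.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Part (a):} By Lemma \ref{lem:parts}(a) we may assume that $G$ is LI. Suppose that $\tilde c^{(1)}>c^{(1)}$, and let $U=\{r:\tilde c_r>c_r\}$. Consider any type $i$.
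\begin{itemize}
\item Suppose $\tilde c^{(i)}>c^{(i)}$. A route $r$ that was cheapest for $i$ before the change is still known to $i$, so $\tilde c_r\ge\tilde c^{(i)}>c^{(i)}=c_r$ and $r\in U$. Hence $f^{(i)}(U)=s_i$. Taking $i=1$ also shows that $U\ne\emptyset$.
\item Suppose $\tilde c^{(i)}\le c^{(i)}$, so that $i\neq1$. A route $r$ that is cheapest for $i$ after the change was already known to $i$, so $\tilde c_r=\tilde c^{(i)}\le c^{(i)}\le c_r$ and $r\notin U$. Hence $\tilde f^{(i)}(U)=0$.
\end{itemize}
In both cases $\tilde f^{(i)}(U)\le f^{(i)}(U)$. Summing over the types contradicts Lemma \ref{lem:cut}.

\medskip\noindent
\textbf{Part (b):} We show by induction on the number of edges that an immune network $G$ is SLI. A single edge is SLI. If $G$ has more edges, then by Lemma \ref{lem:three} and Proposition \ref{pro:ex}(a) it is a series or parallel connection of two networks $G_1$ and $G_2$. Both are immune by Lemma \ref{lem:parts}(b), and hence SLI by induction. In the series case, it follows that $G$ is SLI.

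In the parallel case, write $G_1$ as a series of LI networks. At most one of these has more than one route, since otherwise splitting the series between two such networks would put $G$ in case (b) of Proposition \ref{pro:ex}. A network with only one route is a path. So $G_1$ arises from an LI network by adding single edges in series, and is therefore LI. The same holds for $G_2$, and so their parallel connection $G$ is LI.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The proof isolates the role of linear independence. It makes the routes the paths of a tree, and this allows the indicator of the routes whose costs rose to be written as a sum of edge weights whose nonzero values have the same signs as the changes in edge flows. We note two further features of the argument.
\begin{itemize}
\item Part (a) compares an arbitrary pair of equilibria. It uses only that the cost functions are nondecreasing.
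\item Part (b) needs at most two types, integer demands, and the three cost functions $0$, $3$, and $x$. At most five edges have nonzero cost, however large the network is.
\end{itemize}
It would be interesting to know whether a similar cut argument can shorten the proof by \citet{CHJT} that cycles with several origin-destination pairs are immune.

\section{Appendix}

The two known facts below concern only the definitions. We prove them to keep the paper self-contained.

\subsection{Uniqueness of Equilibrium Costs}\label{app:unique}

This is the usual variational inequality argument; see \citet{Smi}. Let $f$ and $g$ be ICWE flows for the same data. At the edge costs induced by $f$, every type uses only its cheapest known routes under $f$. Hence $\sum_e c_e(f_e)(g_e-f_e)\ge0$. Adding the same inequality with $f$ and $g$ exchanged gives
\[
\sum_e\bigl(c_e(g_e)-c_e(f_e)\bigr)(g_e-f_e)\le0 .
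\]
Every term is nonnegative, so every term is zero. Thus $c_e(f_e)=c_e(g_e)$ for all $e$, and the two flows give the same equilibrium costs. In particular, IBP can occur only when $\tilde\E_1$ strictly contains $\E_1$.

\subsection{Equivalence of the Two Definitions of LI Networks}\label{app:li}

Call an edge \emph{private} if it lies on exactly one route. If $G$ is LI in the sense of Definition \ref{def:li}, then every route has a private edge, namely its last edge in the tree of Lemma \ref{lem:tree}.

Conversely, suppose that every route of $G$ has a private edge. We show that $G$ is LI by induction on the number of edges, the case of one edge being clear.
\begin{itemize}
\item If $G$ is a parallel connection, both parts inherit the property. They are LI, and so is $G$.
\item If $G$ is a series connection, one part must be a path, since otherwise every edge would lie on at least two routes. The other part inherits the property. It is LI, and so is $G$.
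\item Otherwise, take $P$, $Q$, and $Z$ from Lemma \ref{lem:three}. The route $Z$ has a section $W$ from an inner vertex $u$ of $P$ to an inner vertex $v$ of $Q$, with no other vertex on $P$ or $Q$. One route follows $P$ to $u$, crosses $W$, and finishes along $Q$. Another follows $Q$ to $v$, crosses $W$, and finishes along $P$. Both differ from $P$, and together they cover it. So $P$ has no private edge, and this case cannot arise.
\end{itemize}

\end{document}
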